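# A SHORT PROOF OF THE ASYMPTOTIC NORMALITY OF SEQUENTIAL ESTIMATION-ADJUSTED URN MODELS

Claude

*Autonomous unpublished manuscript*

In a sequential estimation-adjusted urn (SEU), the particles added at each stage depend on the current estimates of unknown parameters. Zhang, Hu and Cheung proved that the urn composition and the patient allocation are asymptotically normal. We give a short, self-contained proof of their theorem, including its covariance formulas and the accompanying consistency results. In suitable coordinates the SEU obeys an exactly linear recursion. One scalar inequality is then applied to a sample path, to a second moment and to a characteristic function. The proof needs no law of the iterated logarithm, no martingale central limit theorem and no limit theorem from stochastic approximation.

## 1. Introduction.

1.1. *Brief history.* Urn models provide a simple way of letting past outcomes influence future random choices. In a clinical trial, each type of particle stands for a treatment, a draw assigns the next patient, and the response determines which particles are added [11]. Limit theorems for a fixed addition rule were obtained through branching processes by Athreya and Karlin [1] and Janson [8]. Bai and Hu [2] allowed the generating matrices to vary, but their normality results require faster convergence than parameter estimates can provide.

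Zhang, Hu and Cheung [13] introduced the SEU to cover addition rules that use such estimates. Their main result is the asymptotic normality theorem, Theorem 3.3 of [13]. Its proof first obtains almost sure rates from the law of the iterated logarithm and from bounds on matrix products. It then approximates the urn by weighted martingale sums, applies the martingale central limit theorem and evaluates the limiting covariances term by term.

The shortest existing route that we know is through stochastic approximation. Laruelle and Pagès [9] treated the design of Bai, Hu and Shen [3] by adjoining the success counts to the state of the urn. They then invoked the ordinary differential equation method and a central limit theorem for stochastic algorithms. Zhang [12] proved such a central limit theorem under weak conditions. Much of the work on this route lies in the general theorems. In [12], for example, one must bound products of random matrices, replace them by deterministic products and verify the martingale central limit theorem for the resulting array.

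1.2. *Objectives and organization of the paper.* Our objective is a proof that includes all of this work and is still short. It rests on three points:

(a) The cumulative error in the drawing probabilities satisfies a recursion with no martingale increment. Consistency and its rates therefore follow from the same pathwise argument.

(b) The unnormalized deviations of the estimator, the composition and the allocation together satisfy a linear recursion with no remainder. Normality therefore requires no preliminary rate of convergence.

(c) The characteristic function of this recursion can be compared directly with its Gaussian limit, while the random coefficients are left in place.

Several ingredients are borrowed. Enlarging the state is the idea of [9], and the difference quotient that absorbs the nonlinearity appears in [12]. Lemma 5.1 combines Lyapunov's classical norm with a lemma of Chung [4]. The device in Lemma 5.2 of contracting a difference of characteristic functions, divided by $\|t\|$, is due to Fabian [5]; Renlund [10] gives a detailed scalar version.

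Fabian's theorem assumes a symmetric limiting matrix (see [7] for a relaxation), whereas ours need not even be diagonalizable. His method, as presented in [10], treats constant coefficients first, identifies the limit through an auxiliary Gaussian recursion, and reaches random coefficients by Egorov's theorem and a further comparison. Point (c) removes these stages.

Section 2 defines the model and Section 3 states the results. Section 4 contains two examples and some concluding remarks. All proofs are in Section 5.

## 2. Sequential estimation-adjusted urn model.

2.1. *The SEU process.* Vectors are rows unless stated otherwise, and a prime denotes transposition. Write $\mathbf 1=(1,\ldots,1)$ and $|y|=y\mathbf 1'$, and let $e_1,\ldots,e_K$ be the unit vectors.

The responses $\xi_n=(\xi_{n,1},\ldots,\xi_{n,K})$ are i.i.d. with mean $\Theta=(\theta_1,\ldots,\theta_K)$. The initial composition $Y_0$ has positive entries, and $N_0=0$. Let $\mathcal F_n$ be generated by the draws $X_m$ and the responses $\xi_m$, $m\le n$. Given $\mathcal F_{n-1}$, the draw $X_n$ equals $e_k$ with probability $p_{n,k}$, where
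$$p_n=Y_{n-1}/|Y_{n-1}|.$$
The response $\xi_n$ is independent of $\mathcal F_{n-1}\vee\sigma(X_n)$. The composition and the allocation are updated by
$$Y_n=Y_{n-1}+X_nD_n,\qquad N_n=N_{n-1}+X_n,\qquad D_n=D(\widehat\Theta_{n-1},\xi_n).$$
Here $D(x,y)$ is a measurable function whose values are $K\times K$ matrices, and $\widehat\Theta_n$ has coordinates
$$\hat\theta_{n,k}=\frac{1+\sum_{m\le n}X_{m,k}\xi_{m,k}}{1+N_{n,k}}.$$
Put $H(x)=\mathsf E D(x,\xi_1)$, $H=H(\Theta)$ and $H_n=H(\widehat\Theta_{n-1})=\mathsf E[D_n|\mathcal F_{n-1}]$. As in [13], continuity of $H(\cdot)$ at $\Theta$ is part of the model.

2.2. *The centered state vector.* Define
$$Q_n=\mathbf 1-\Theta+\sum_{m\le n}X_m\operatorname{diag}(\xi_m-\Theta).$$
The initial value is chosen so that, exactly,
$$\hat\theta_{n,k}-\theta_k=\frac{Q_{n,k}}{1+N_{n,k}}.\tag{2.1}$$
With $v$ the limiting proportion specified in Section 3, we study
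$$Z_n=(Q_n,\;Y_n-nv,\;N_n-nv).$$
Its increments are
$$Z_n-Z_{n-1}=(0,\;p_nH_n-v,\;p_n-v)+\Delta_n,\tag{2.2}$$
where
$$\Delta_n=\big(X_n\operatorname{diag}(\xi_n-\Theta),\;X_nD_n-p_nH_n,\;X_n-p_n\big),\qquad \mathsf E[\Delta_n|\mathcal F_{n-1}]=0.$$

## 3. Asymptotic properties.

The following assumptions are implied by those with the same numbers in [13].

ASSUMPTION 3.1. $H\mathbf 1'=\mathbf 1'$. The eigenvalues of $H$, listed with multiplicity, are $1,\lambda_2,\ldots,\lambda_K$, and $\lambda=\max_j\operatorname{Re}\lambda_j<1$.

A common row sum $\gamma>0$ is reduced to $1$ by dividing $Y_0$ and $D$ by $\gamma$. Let $v$ be the unique vector with $vH=v$ and $|v|=1$, and put
$$P=I-\mathbf 1'v,\qquad \overline H=H-\mathbf 1'v=PH=HP.$$
The matrix $\overline H$ annihilates $v$ and agrees with $H$ on the invariant subspace $\{y:|y|=0\}$. Its eigenvalues are therefore $0,\lambda_2,\ldots,\lambda_K$.

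ASSUMPTION 3.2. The entries of $D$ are nonnegative, and $D(\cdot,y)$ is continuous at $\Theta$ for each $y$. For some $r>1$, we have $\mathsf E\|\xi_1\|^r<\infty$ and
$$\sup_n\mathsf E[\|D_n\|^r|\mathcal F_{n-1}]<\infty\quad\text{a.s.}\tag{3.1}$$

ASSUMPTION 3.3. $H(x)-H=O(\|x-\Theta\|)$ as $x\to\Theta$.

ASSUMPTION 3.4. $H(\cdot)$ is differentiable at $\Theta$.

THEOREM 3.1. *Under Assumptions 3.1 and 3.2, almost surely $\widehat\Theta_n\to\Theta$, $Y_n/n\to v$ and $N_n/n\to v$.*

THEOREM 3.2. *Let Assumptions 3.1–3.3 hold with $r\ge2$ and all $v_k>0$. For every $\kappa>\max(1/2,\lambda)$, both $Y_n-nv$ and $N_n-nv$ are $o(n^\kappa)$ almost surely.*

The main theorem needs some further notation. Let $X$ be independent of $\xi_1$ with $\mathsf P(X=e_k)=v_k$, and let $D_*=D(\Theta,\xi_1)$. Denote by $\Gamma$ the covariance matrix of
$$\big(X\operatorname{diag}(\xi_1-\Theta),\;XD_*,\;X\big).\tag{3.2}$$
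Let $F$ be the matrix whose $k$th row is $v_k^{-1}\,v\,\frac{\partial H}{\partial x_k}(\Theta)$, and set
$$A=\begin{pmatrix}0&F&0\\0&\overline H&P\\0&0&0\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}\Sigma_1&0&0\\0&\Sigma_2&\Sigma_{23}\\0&\Sigma_{23}'&\Sigma_3\end{pmatrix}.$$
With $\sigma_k^2=\operatorname{Var}\xi_{1,k}$, the blocks of $\Sigma$ are
$$\Sigma_1=\operatorname{diag}(v)-v'v,\qquad \Sigma_2=\mathsf E[(D_*-H)'\operatorname{diag}(v)(D_*-H)],$$
$$\Sigma_3=\operatorname{diag}(v_1\sigma_1^2,\ldots,v_K\sigma_K^2),\qquad \Sigma_{23}=\mathsf E[(D_*-H)'\operatorname{diag}(v)\operatorname{diag}(\xi_1-\Theta)].$$
Finally, let $G_0(s)=e^{s\overline H}$ and $G_j(s)=\int_0^sG_{j-1}(u)\,du$ for $j=1,2$, and put
$$C^\dagger(s)=\begin{pmatrix}G_0H\\G_0\\FG_1\end{pmatrix},\qquad C^\sharp(s)=\begin{pmatrix}G_0\\G_1P\\FG_2P\end{pmatrix}.$$

THEOREM 3.3. *Let Assumptions 3.1, 3.2 and 3.4 hold with $r>2$, $\lambda<1/2$ and all $v_k>0$. Then $n^{-1/2}Z_n\xrightarrow{\mathcal D}N(0,\Lambda)$, where $\Lambda$ is the unique solution of*
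$$\Lambda=A'\Lambda+\Lambda A+\Gamma.\tag{3.3}$$
*In particular,*
$$n^{1/2}(Y_n/n-v)\xrightarrow{\mathcal D}N(0,\Lambda^\dagger),\qquad n^{1/2}(N_n/n-v)\xrightarrow{\mathcal D}N(0,\Lambda^\sharp),$$
*with*
$$\Lambda^\dagger=\int_0^\infty e^{-s}(C^\dagger)'\Sigma C^\dagger\,ds,\qquad \Lambda^\sharp=\int_0^\infty e^{-s}(C^\sharp)'\Sigma C^\sharp\,ds.\tag{3.4}$$

REMARK 3.1. The matrices (3.4) are those of (5.24) and (5.26) in [13]. Indeed, for $x=e^{-s}$ we have $(1/x)^{\overline H}=G_0(s)$ and
$$\int_x^1\Big(\frac1y\Big)^{\overline H}\frac{dy}y=\int_x^1\Big(\frac yx\Big)^{\overline H}\frac{dy}y=G_1(s),\qquad \int_x^1\!\int_x^y\Big(\frac yu\Big)^{\overline H}\frac{du\,dy}{uy}=G_2(s).$$
Multiplying out the blocks in (3.4) then gives the five terms of each formula. In [13] the integral for $\Lambda_{23}^\sharp$ is misprinted with $F'\Sigma_{23}F$. The sum from which it is derived has the correct factor $\Sigma_{23}F$.

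REMARK 3.2. By (2.1) and Theorem 3.1, Theorem 3.3 also gives the joint normal limit of the estimator, the composition and the allocation. The estimator has limiting covariance $\operatorname{diag}(\sigma_1^2/v_1,\ldots,\sigma_K^2/v_K)$.

## 4. Applications and conclusions.

EXAMPLE 1 ([3]). Suppose the responses are binary and $0<\theta_k<1$. A success on treatment $k$ adds one particle of type $k$. A failure divides one particle among the other types in proportion to their estimated success rates. The addition rules are bounded, $H(\cdot)$ is smooth at $\Theta$, and $H$ is a stochastic matrix with positive entries. Theorem 3.3 thus applies whenever $\lambda<1/2$, and the covariance is found by solving the linear system (3.3).

EXAMPLE 2. Let $\rho(x)$ be a probability vector that is differentiable at $\Theta$ and has positive coordinates there. Suppose that $\mathsf E\|\xi_1\|^r<\infty$ for some $r>2$. To target $v=\rho(\Theta)$, take $D(x,y)=\mathbf 1'\rho(x)$. Then
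$$\overline H=\Sigma_2=\Sigma_{23}=0,\qquad \Sigma_1H=0,\qquad FP=F,\qquad G_j(s)=\frac{s^j}{j!}I.$$
Since $\int_0^\infty e^{-s}s^2\,ds=2$ and $\int_0^\infty e^{-s}(s^2/2)^2\,ds=6$, formula (3.4) yields
$$\Lambda^\dagger=2F'\Sigma_3F,\qquad \Lambda^\sharp=\Sigma_1+6F'\Sigma_3F,$$
in agreement with Corollary 3.2 of [13].

The contribution of this paper is the proof. The theorems are those of [13], except that Assumption 3.4 drops their remainder bound $O(\|x-\Theta\|^{1+\delta})$. That relaxation is also within reach of [12]. We do not treat the boundary case $\lambda=1/2$, which lies outside Theorem 3.3 and needs a different normalization.

## 5. Proofs.

Besides Lévy's continuity theorem, we use two standard facts from Chapter 2 of [6]. Let $(\mathcal G_n)$ be a filtration.

*Conditional Borel–Cantelli lemma.* If $E_n\in\mathcal G_n$ and $\sum_n\mathsf P(E_n|\mathcal G_{n-1})=\infty$ a.s., then almost surely infinitely many $E_n$ occur.

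*Chow's strong law* ([6], Theorem 2.18). Let $\eta_n$ be martingale differences, let $1\le q\le2$, and let $0<u_n\uparrow\infty$ with $u_n$ being $\mathcal G_{n-1}$-measurable. If $\sum_nu_n^{-q}\mathsf E[|\eta_n|^q|\mathcal G_{n-1}]<\infty$ a.s., then $\sum_{m\le n}\eta_m=o(u_n)$ a.s.

Call a real square matrix *stable* if all its eigenvalues have negative real parts.

LEMMA 5.1. (i) *Let $c>0$ and $x_n,b_n\ge0$. If $x_n\le(1-c/n)x_{n-1}+b_n/n$ for large $n$, then $\limsup x_n\le\limsup b_n/c$.*

(ii) *If $B$ is stable, there are an inner-product norm on row vectors and a constant $c>0$ such that, in the corresponding operator norm,*
$$\|I+M/n\|\le1-c/n\qquad\text{whenever }\|M-B\|\le c\text{ and }n\ge1/c.$$

(iii) *If $B_n\to B$ with $B$ stable, and $z_n=z_{n-1}(I+B_n/n)+o(1/n)$, then $z_n\to0$.*

PROOF. (i) For $b>\limsup b_n$, we eventually have $(x_n-b/c)^+\le(1-c/n)(x_{n-1}-b/c)^+$. Since $\sum c/n=\infty$, the left side tends to $0$.

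(ii) The positive definite matrix $S=\int_0^\infty e^{sB}e^{sB'}ds$ satisfies $BS+SB'=-I$. With $\|z\|^2=zSz'$,
$$\|z(I+hB)\|^2=\|z\|^2-h\,zz'+h^2\|zB\|^2.$$
Hence, for $c$ small enough, $\|I+hB\|\le1-2ch$ for all $0\le h\le c$. Take $h=1/n$ and use the triangle inequality.

(iii) By (ii), part (i) applies to $x_n=\|z_n\|$ with $b_n\to0$. □

LEMMA 5.2. *Let the adapted row vectors $W_n$ satisfy*
$$W_n=W_{n-1}(I+B_n/n)+\Delta_n/\sqrt n,\qquad n\ge2,$$
*where $B_n$ is $\mathcal F_{n-1}$-measurable and $\mathsf E[\Delta_n|\mathcal F_{n-1}]=0$. Suppose that, almost surely,*
$$B_n\to B,\qquad \Gamma_n:=\mathsf E[\Delta_n'\Delta_n|\mathcal F_{n-1}]\to\Gamma,\qquad \sup_n\mathsf E[\|\Delta_n\|^r|\mathcal F_{n-1}]<\infty,$$
*where $r>2$, $B$ and $\Gamma$ are nonrandom, and $B$ is stable. Then $W_n\xrightarrow{\mathcal D}N(0,\Lambda)$, where $\Lambda=\int_0^\infty e^{sB'}\Gamma e^{sB}ds$ is the unique solution of $B'\Lambda+\Lambda B=-\Gamma$.*

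PROOF. For any matrix $L$, integrating the derivative of $e^{sB'}Le^{sB}$ gives $L=-\int_0^\infty e^{sB'}(B'L+LB)e^{sB}ds$. Thus the linear map $L\mapsto B'L+LB$ is invertible, and $\Lambda$ is as described.

We may assume $r\le3$. Take the norm and the constant $c$ from Lemma 5.1(ii). Give columns the dual norm, so that $|zt|\le\|z\|\|t\|$ and $\|Mt\|\le\|M\|\|t\|$. The variables
$$\varepsilon_n=\|B_n-B\|+\|\Gamma_n-\Gamma\|+n^{1-r/2}\mathsf E[\|\Delta_n\|^r|\mathcal F_{n-1}]$$
are $\mathcal F_{n-1}$-measurable and tend to $0$ a.s.

*Truncation.* Replace $W_1$ by $0$, and replace $(B_n,\Delta_n)$ by $(B,0)$ on the event $\{\varepsilon_n>c\}$. Almost surely only finitely many pairs change, so the hypotheses remain true. The difference of the old and new solutions eventually satisfies $z_n=z_{n-1}(I+B_n/n)$, and so tends to $0$ a.s. by Lemma 5.1(iii). It therefore suffices to treat the new recursion. For it, $\|B_n-B\|\le c$ and $\varepsilon_n\le c+\|\Gamma\|$, so $\mathsf E\varepsilon_n^2\to0$ by bounded convergence.

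*Second moment.* Now $\Gamma_n$ is bounded by a constant, so each $W_n$ is square integrable. By orthogonality, for large $n$,
$$\mathsf E\|W_n\|^2\le(1-c/n)\,\mathsf E\|W_{n-1}\|^2+C/n.$$
Lemma 5.1(i) shows that $\mathsf E\|W_n\|^2$ is bounded. The Cauchy–Schwarz inequality then gives
$$\mathsf E[\varepsilon_n(1+\|W_{n-1}\|)]\to0.\tag{5.1}$$

*Characteristic function.* Fix $\tau>0$. All estimates below are uniform over columns $t$ with $\|t\|\le\tau$. Put
$$\chi_n(t)=e^{t'\Lambda t/2}\,\mathsf Ee^{iW_nt},\qquad t_n=(I+B/n)t.$$
The inequalities $|e^{ix}-1-ix+x^2/2|\le|x|^r$ and $|e^{ix}-e^{iy}|\le|x-y|$ give
$$\big|\mathsf E[e^{i\Delta_nt/\sqrt n}|\mathcal F_{n-1}]-e^{-t'\Gamma t/(2n)}\big|\le C\|t\|(\varepsilon_n+1/n)/n,$$
$$\big|e^{iW_{n-1}(I+B_n/n)t}-e^{iW_{n-1}t_n}\big|\le\|t\|\,\|W_{n-1}\|\,\varepsilon_n/n.$$
Conditioning on $\mathcal F_{n-1}$ and using (5.1), we obtain
$$\mathsf Ee^{iW_nt}=e^{-t'\Gamma t/(2n)}\,\mathsf Ee^{iW_{n-1}t_n}+\|t\|\,o(1/n).$$
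The equation for $\Lambda$ implies $t'\Lambda t-t'\Gamma t/n=t_n'\Lambda t_n+O(\|t\|^2/n^2)$. Multiplying the last display by $e^{t'\Lambda t/2}$ therefore yields
$$\chi_n(t)=\chi_{n-1}(t_n)+\|t\|\,o(1/n).\tag{5.2}$$
Let
$$d_n=\sup_{0<\|t\|\le\tau}|\chi_n(t)-1|/\|t\|,$$
which is finite because $\mathsf E\|W_n\|<\infty$. For large $n$ we have $\|t_n\|\le(1-c/n)\|t\|$, so (5.2) gives
$$d_n\le(1-c/n)d_{n-1}+o(1/n).$$
By Lemma 5.1(i), $d_n\to0$. As $\tau$ is arbitrary, $\mathsf Ee^{iW_nt}\to e^{-t'\Lambda t/2}$ for every $t$. □

We return to the urn, with $\Delta_n$ as in (2.2). Assumption 3.2 gives $\sup_n\mathsf E[\|\Delta_n\|^r|\mathcal F_{n-1}]<\infty$ a.s. Put $q=\min(r,2)$. Apply Chow's law to the coordinates of $\Delta_n1\{\mathsf E[\|\Delta_n\|^r|\mathcal F_{n-1}]\le L\}$ and let $L\to\infty$. This shows that
$$\sum_{m\le n}\Delta_m=o(n^\kappa)\quad\text{a.s. for every }\kappa>1/q.\tag{5.3}$$

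PROOF OF THEOREMS 3.1 AND 3.2. All relations in this proof hold almost surely.

*The estimator.* By (3.1), the sequence $H_n$ is bounded, so (2.2) and (5.3) give $|Y_n|=O(n)$. Since $Y_{n,k}\ge Y_{0,k}>0$, we have $\sum_np_{n,k}=\infty$. The conditional Borel–Cantelli lemma gives $N_{n,k}\to\infty$.

Apply Chow's law with $\mathcal G_n=\mathcal F_n\vee\sigma(X_{n+1})$, $\eta_n=X_{n,k}(\xi_{n,k}-\theta_k)$ and $u_n=1+N_{n,k}$. Its hypothesis holds because $\sum_nX_{n,k}(1+N_{n,k})^{-q}\le\sum_jj^{-q}<\infty$. By (2.1), $\widehat\Theta_n\to\Theta$, and hence $H_n\to H$.

*The urn.* We claim that, for $\max(\lambda,1/q)<\kappa\le1$,
$$H_n-H=o(n^{\kappa-1})\quad\Longrightarrow\quad Y_n-nv=o(n^\kappa)\ \text{ and }\ N_n-nv=o(n^\kappa).\tag{5.4}$$
Let $T_n=\sum_{m\le n}(p_m-v)$. Since $T_n\mathbf 1'=0$, we have $T_nH=T_n\overline H$. Summing (2.2) and using (5.3), we get
$$Y_n-nv=T_n\overline H+o(n^\kappa),\qquad N_n-nv=T_n+o(n^\kappa).\tag{5.5}$$
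As $\overline H\mathbf 1'=0$, it follows that $|Y_n|=n+o(n^\kappa)$. Thus $p_{n+1}-Y_n/n=p_{n+1}(1-|Y_n|/n)=o(n^{\kappa-1})$, and (5.5) gives
$$T_{n+1}=T_n+p_{n+1}-v=T_n(I+\overline H/n)+o(n^{\kappa-1}).$$
So $z_n=n^{-\kappa}T_n$ satisfies the recursion in Lemma 5.1(iii), with the stable limit $B=\overline H-\kappa I$. Therefore $T_n=o(n^\kappa)$, and (5.5) proves the claim.

Taking $\kappa=1$ in (5.4) proves Theorem 3.1. For Theorem 3.2, we have $q=2$ and may assume $\kappa\le1$. Then $Q_n=o(n^\kappa)$ by (5.3), while $N_{n,k}/n\to v_k>0$. By (2.1) and Assumption 3.3, $H_n-H=o(n^{\kappa-1})$, so (5.4) applies again. □

PROOF OF THEOREM 3.3. We use Theorem 3.1 throughout, but not Theorem 3.2.

*The linear recursion.* Put $h_n=\widehat\Theta_{n-1}-\Theta$ and $J=\operatorname{diag}(v)F$. By differentiability,
$$R_n:=v(H_n-H)-h_nJ=o(\|h_n\|)\quad\text{a.s.}$$
Define $J_n=J+h_n'R_n/(h_nh_n')$, with $J_n=J$ when $h_n=0$. Then $J_n\to J$ a.s. and $v(H_n-H)=h_nJ_n$. By (2.1),
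$$v(H_n-H)=\frac1nQ_{n-1}\widetilde F_n,\qquad \widetilde F_n:=n\operatorname{diag}(\mathbf 1+N_{n-1})^{-1}J_n\to F\quad\text{a.s.}$$
Since $vP=0$ and $yP=y-|y|v$, we also have
$$p_n-v=\frac{a_n}n\big(Y_{n-1}-(n-1)v\big)P,\qquad a_n:=\frac n{|Y_{n-1}|}\to1\quad\text{a.s.}$$
Now $p_nH_n-v=(p_n-v)H_n+v(H_n-H)$, so (2.2) becomes the identity
$$Z_n=Z_{n-1}(I+A_n/n)+\Delta_n,\qquad A_n=\begin{pmatrix}0&\widetilde F_n&0\\0&a_nPH_n&a_nP\\0&0&0\end{pmatrix}.\tag{5.6}$$
The matrix $A_n$ is $\mathcal F_{n-1}$-measurable and tends to $A$ a.s. Hence $W_n=Z_n/\sqrt n$ satisfies the recursion of Lemma 5.2 with
$$I+B_n/n=(1-1/n)^{1/2}(I+A_n/n),\qquad B_n\to B=A-I/2.$$
Because $A$ is block triangular, its eigenvalues are $0$ and the $\lambda_j$. So $B$ is stable when $\lambda<1/2$.

*The noise.* Given $\mathcal F_{n-1}$, the vector $\Delta_n$ is obtained by centering a vector of the form (3.2), with $D_*$ replaced by $D(\widehat\Theta_{n-1},\cdot)$ and with $X$ drawn from $p_n$. Almost surely $\widehat\Theta_{n-1}\to\Theta$ and $p_n\to v$. By Assumption 3.2, the conditional laws of these uncentered vectors converge weakly to the law of (3.2) and have bounded $r$th moments. Since $r>2$, their covariance matrices converge to the finite limit $\Gamma$.

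Lemma 5.2 now gives $n^{-1/2}Z_n\xrightarrow{\mathcal D}N(0,\Lambda)$, where
$$\Lambda=\int_0^\infty e^{-s}\,e^{sA'}\Gamma e^{sA}\,ds\tag{5.7}$$
is the unique solution of (3.3).

*The covariance blocks.* Let $\zeta=(\zeta_1,\zeta_2,\zeta_3)$, where
$$\zeta_1=X-v,\qquad \zeta_2=X(D_*-H),\qquad \zeta_3=X\operatorname{diag}(\xi_1-\Theta).$$
Since $\mathsf E[X'X]=\operatorname{diag}(v)$, and $\zeta_2,\zeta_3$ have mean zero given $X$, the covariance matrix of $\zeta$ is $\Sigma$. The centered version of (3.2) is $(\zeta_3,\;\zeta_1H+\zeta_2,\;\zeta_1)$. Differentiating in $s$ and using $G_1\overline H=G_0-I$, one checks that
$$e^{sA}=\begin{pmatrix}I&FG_1&FG_2P\\0&G_0&G_1P\\0&0&I\end{pmatrix}.$$
Also $H$ commutes with each $G_j$, so $I+HG_1P=I+G_1\overline H=G_0$. Consequently,
$$(\zeta_3,\;\zeta_1H+\zeta_2,\;\zeta_1)\,e^{sA}=\big(\zeta_3,\;\zeta C^\dagger(s),\;\zeta C^\sharp(s)\big).$$
The covariance matrix of the left side is $e^{sA'}\Gamma e^{sA}$. Inserting this in (5.7) shows that the diagonal blocks of $\Lambda$ are $\Sigma_3$, $\Lambda^\dagger$ and $\Lambda^\sharp$, as given in (3.4). □
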